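\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Exact bounds on subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of non-zero elements of a finite abelian group whose set of subset sums $\Sigma(A)$ has trivial stabiliser. Griffiths proved that $|\Sigma(A)|\ge(1/4-o(1))|A|^2$. We prove the exact bound $|\Sigma(A)|\ge |A|(|A|+2)/4+1$ for sets of every size, as conjectured by Balandraud, Girard, Griffiths and Hamidoune, and we find all the extremal sets with at least $11$ elements.

We deduce the sharp bound for an arbitrary stabiliser, and show that a set $A$ of units of $\Z_n$ with $\Sigma(A)\ne\Z_n$ has at most $\sqrt{4n-7}-1$ elements.
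\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group. The set of subset sums of $A\subset G$ is
\[\Sigma(A)=\Big\{\sum_{a\in B}a:\ B\subset A\Big\},\]
and its stabiliser is the subgroup of all $g$ with $\Sigma(A)+g=\Sigma(A)$. We call $A$ \emph{admissible} if $0\notin A$ and this stabiliser is trivial. DeVos, Goddyn, Mohar and \v S\'amal \cite{dgms} showed that an admissible set has at least $|A|^2/64$ subset sums, and Griffiths found the correct leading constant.

\begin{theorem}[Griffiths \cite{Gr}]\label{gr}
If $A$ is admissible then $|\Sigma(A)|\ge(1/4-o(1))|A|^2$. If also $A\cap(-A)=\emptyset$ then $|\Sigma(A)|\ge(1/2-o(1))|A|^2$.
\end{theorem}

Balandraud, Girard, Griffiths and Hamidoune \cite[Conjecture 1.6]{BGGH} conjectured that every admissible set satisfies $|\Sigma(A)|\ge|A|(|A|+2)/4+1$. For symmetric sets their bounds are within a linear term of this, and within $2$ of it when $|G|$ is odd. In groups of prime order the conjecture follows from a theorem of Balandraud \cite{Ba}. We prove it in full. Write
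\[F(n)=\big\lfloor (n+1)^2/4\big\rfloor+1=\big\lceil n(n+2)/4\big\rceil+1 .\]

\begin{theorem}\label{main}
Every admissible set $A$ satisfies $|\Sigma(A)|\ge F(|A|)$. If equality holds and $|A|\ge11$, then for some $e\in G$ and some $m$,
\[A=\{\pm e,\dots,\pm me\}\qquad\text{or}\qquad A=\{\pm e,\dots,\pm me,\,(m+1)e\}.\]
\end{theorem}

\begin{remark}
These sets attain the bound whenever $e$ has order greater than $F(|A|)$. The number $11$ cannot be lowered: in $\Z_4\times\Z_8$ the subset sums of $\{\pm(1,0)\}\cup(\Z_4\times\{\pm1\})$ are the $31=F(10)$ elements other than $(0,4)$.
\end{remark}

The asymptotic bound of \cite{Gr} for a non-trivial stabiliser $H$ requires $|A\sm H|/|H|\to\infty$. We obtain an exact bound with no such condition.

\begin{theorem}\label{wstab}
Let $A\subset G$ and let $H$ be the stabiliser of $\Sigma(A)$. Then
\[|\Sigma(A)|\ge \tfrac14|A\sm H|^2+\tfrac12|H||A\sm H|+|H| .\]
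\end{theorem}

Equality holds for $A=H\times\{-m,\dots,m\}$ in $H\times\Z_N$ with $N$ large.

Now let $A$ be a set of units of $\Z_n$ with $\Sigma(A)\ne\Z_n$. Griffiths \cite{Gr} showed that $|A|\le(2+o(1))\sqrt n$, and Hamidoune, Llad\'o and Serra \cite{HLS} showed that $|A|\le1+2\sqrt{n-4}$. For prime $n$ the sharp threshold goes back to Dias da Silva and Hamidoune \cite{DH}. We extend it to all moduli.

\begin{theorem}\label{units}
If $A\subset\Z_n^*$ and $\Sigma(A)\ne\Z_n$, then $|A|\le\sqrt{4n-7}-1$.
\end{theorem}

We also improve the second assertion of Theorem \ref{gr}, although here we do not determine the exact minimum.

\begin{theorem}\label{anti}
If $A$ is admissible and $A\cap(-A)=\emptyset$, then $|\Sigma(A)|\ge|A|^2/2-O(|A|\log|A|)$.
\end{theorem}

As in \cite{Gr}, we split the set into two halves, neither containing a pair $x,-x$. We treat each half by the method of Erd\H os and Heilbronn \cite{EH} and Olson \cite{O}, and we follow \cite{BGGH} in separating the sets which resemble a progression of cosets from those which expand. The main new points are an expansion estimate strong enough to give exact increments in every group (Lemma \ref{growth}), and an induction which gains one extra subset sum for sets which are not progression-like (Lemma \ref{half}). The related problem for large zero-sum-free sets was recently solved by Liu \cite{Liu} and by Han and Zhong, see \cite{HLZ}. Those papers also extend intervals of cosets, and \cite{Liu} contains the analogue of Theorem \ref{anti} for zero-sum-free sets. We do not use their results.

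Section \ref{ded} derives Theorems \ref{wstab} and \ref{units} from Theorem \ref{main}. Section \ref{prel} contains the lemmas, and Sections \ref{pom} and \ref{poa} prove Theorems \ref{main} and \ref{anti}. We end this section with notation and the results that we quote.

Put $\si(A)=|\Sigma(A)|$ and $T(s)=s(s+1)/2+1$. For brevity, an \emph{antisymmetric} set will always mean an admissible set with $A\cap(-A)=\emptyset$. Subsets of admissible sets are admissible, so an admissible set has no element of order two. Changing the sign of an element only translates the set of subset sums. We write $jX$ for the $j$-fold sumset of $X$, and $k\wedge X$ for the set of sums of $k$ distinct elements of $X$. If two subsets of $H$-cosets have total size greater than $|H|$, then their sum is a whole coset.

\begin{theorem}[Kneser \cite{K}]
If $X,Y\subset G$ are non-empty and $H$ is the stabiliser of $X+Y$, then $|X+Y|\ge|X+H|+|Y+H|-|H|$.
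\end{theorem}

So if a non-empty admissible set $A$ is partitioned into $A'$ and $A''$, then
\begin{equation}\label{kn}
\si(A')+\si(A'')\le\si(A)+1\le|\gen A| .
\end{equation}

\begin{theorem}[Hamidoune, Serra and Z\'emor {\cite[Sections 2 and 5]{HSZ}}]\label{hsz}
Let $X$ generate $G$, with $0\in X$ and $|X|\ge3$. Suppose that some $Y\subset G$ has $|Y|\ge2$ and $|X+Y|\le|G|-2$, and let $\kappa$ be the minimum of $|X+Y|-|Y|$ over such $Y$. If $\kappa<|X|$, or if $\kappa=|X|<|G|-6$, then the minimum is attained by a subgroup or by a set of two elements.
\end{theorem}

\begin{theorem}[Girard, Griffiths and Hamidoune \cite{GGH}]\label{ggh}
If $0<k<|X|$ then $|k\wedge X|\ge|X|$, unless $k\in\{2,|X|-2\}$ and $X$ is a coset of an elementary $2$-subgroup. In that case $|k\wedge X|=|X|-1$.
\end{theorem}

For $B\subset G$ let $\la_B(x)=|(B+x)\sm B|$. This function is even and subadditive, and is unchanged when $B$ is replaced by its complement. Put $b=\min\{|B|,|G\sm B|\}$. From $\sum_x|B\cap(B+x)|=|B|^2$ we obtain
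\begin{equation}\label{avg}
\sum_{x\in D}\la_B(x)\ge b(|D|-b)\qquad\text{for all } D\subset G .
\end{equation}
If $B=\Sigma(A)$ and $x\in A$, then $B\cap(B+x)\supset\Sigma(A\sm\{x\})+x$, so that
\begin{equation}\label{del}
\si(A)\ge\si(A\sm\{x\})+\la_B(x).
\end{equation}

\section{Proofs of Theorem \ref{wstab} and Theorem \ref{units}}\label{ded}

Here we assume Theorem \ref{main}. The reduction to the quotient is that of \cite{dgms}.

\begin{proof}[Proof of Theorem \ref{wstab}]
Let $h=|H|$ and $r=|A\sm H|$. For $1\le i\le h$ let $A_i\subset G/H$ consist of the non-trivial cosets containing at least $i$ elements of $A$, so that $\sum|A_i|=r$. The image of $\Sigma(A)$ in $G/H$ is $\Sigma(A_1)+\dots+\Sigma(A_h)$ and has trivial stabiliser. Hence each $A_i$ is admissible. Kneser's theorem, Theorem \ref{main} and the Cauchy--Schwarz inequality give
\[\si(A)\ge h\Big(1+\sum_{i=1}^h\frac{|A_i|(|A_i|+2)}4\Big)\ge h+\frac{r^2}4+\frac{hr}2.\qedhere\]
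\end{proof}

\begin{proof}[Proof of Theorem \ref{units}]
The stabiliser of $\Sigma(A)$ is a proper subgroup, so it contains no unit. Theorem \ref{wstab} gives $n-1\ge|A|(|A|+2)/4+1$, that is, $(|A|+1)^2\le4n-7$.
\end{proof}

\section{Some preliminary lemmas}\label{prel}

Theorem \ref{main} is proved by induction. In this section and the next we fix $n$ and assume the theorem, in all groups, for sets of fewer than $n$ elements. All admissible sets considered have at most $n$ elements.

\subsection*{Small sets}

Let $f(s)=4,7,8,11,14$ for $s=2,3,4,5,6$, and let $f(s)=F(s)$ otherwise. Note that $f\ge F$.

\begin{lemma}\label{small}
An antisymmetric set $A$ of size $s$ has $\si(A)\ge f(s)$, provided $s\le6$ or $s<n$. If $s=4$ and $\si(A)\le11$, then after sign changes one of the following holds.
\begin{enumerate}
\item[(a)] $A=\{a,b,b+a,b-a\}$ with $3a=0$. Here $\si(A)=10$ unless $|\gen A|=9$.
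\item[(b)] $A=\{a,2a,3a,4a\}$ and $\si(A)=11$.
\item[(c)] $\si(A)=11$ and $|\gen A|\le12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two equal subset sums give a relation $\sum\pm a=0$ on at least three elements. This settles $s\le2$. A triple supports at most one relation up to sign, as two would give an element of order two. This settles $s=3$, and \eqref{kn} gives the bound for $s=4$. For $s\ge5$ fix $a,b\in A$. At most two elements of $A$ have the form $\pm a\pm b$, so some triple has $8$ subset sums. Now \eqref{kn} settles $s=5,6$. For larger $s$ use the induction hypothesis.

Let $A=\{a,b,c,d\}$ have $\si(A)\le11$. If no triple supports a relation, then only complementary subsets can have equal sums. This cannot happen for two subsets differing in a single element, so $\si(A)\ge12$. We may therefore assume $a+b+c=0$. Then $Y=\Sigma(\{a,b,c\})=\{0,\pm a,\pm b,\pm c\}$, and $\si(A)=14-\rho$, where $\rho\ge3$ counts the representations of $d\notin Y$ as a difference in $Y$. The available differences are $x-y$, twice each, and $\pm2x$, once each, for distinct $x,y\in\{a,b,c\}$.

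Suppose $d$ is not of the form $x-y$. As $A$ has no element of order two, $\rho=3$ and $\pm d=2a=2b=2c$. Then $6a=2(b-a)=0$, giving (c). Otherwise we may assume that $d=a-b$ and that $d$ equals a second listed difference. Antisymmetry excludes $b-a$, $a-c$, $c-b$, $2a$ and $-2b$. The values $c-a$ and $b-c$ give $3a=0$ and $3b=0$ respectively, and hence (a). The values $-2a$, $2b$ and $\pm2c$ give $b=\pm3a$ or $a=\pm3b$, and hence (b).
\end{proof}

\subsection*{Linear sets}

We call an admissible set $A$ \emph{linear} if there are a subgroup $H$ of order $h\le|A|$, an element $e$ and integers $j(a)\ge0$ with $\ell=\sum_{a\in A}j(a)\ge2$ such that, after sign changes,
\[a\in j(a)e+H\quad(a\in A),\qquad\qquad ie+H\subset\Sigma(A)\quad(0<i<\ell).\]
(The sign changes may produce repeated elements, which we keep with multiplicity.) The sets (a) and (b) of Lemma \ref{small} are linear.

For a linear set, let $N$ be the order of $e$ modulo $H$, so that $|\gen A|=Nh$. Let $t$ be the number of elements with $j(a)=0$, let $\beta$ be the number of their subset sums, and put
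\[r=|A|-t,\qquad \Lambda=2(\ell-1)h+3\beta .\]
By induction $\beta\ge F(t)\ge t+1$. As $\Sigma(A)\ne\gen A$ we have $\ell\le N$. Thus $\si(A)\ge(\ell-1)h+\beta$, and $\si(A)=(\ell-1)h+2\beta$ if $\ell<N$. If $h>1$ then $\beta<h$, so that $h\ge t+2$ and $r\ge2$.

For $z\in\gen A$ let $\|z\|\le N/2$ be the least $j\ge0$ with $z\in\pm je+H$. Suppose that $z\notin A$ and that $A\cup\{z\}$ is admissible. If $\|z\|\ge\ell$ then $\Sigma(A)$ and $\Sigma(A)+z$ can meet only in their end cosets. Hence one of the following holds.
\begin{enumerate}
\item[(L1)] $\|z\|<\ell$, and $A\cup\{z\}$ is linear, with the same $H$ and $e$ and with $\ell+\|z\|$ in place of $\ell$.
\item[(L2)] $\|z\|\ge\ell$, $N>2\ell$, and $\si(A\cup\{z\})\ge\Lambda$.
\item[(L3)] $\|z\|=\ell$, $N=2\ell$, and $\si(A\cup\{z\})\ge|\gen A|-2(h-\beta)$.
\end{enumerate}
We shall use the elementary bounds
\begin{equation}\label{ceil}
\frac{r(r+k)}{2k}\le\sum_{i=1}^r\Big\lceil\frac ik\Big\rceil\le\frac{(r+k/2)^2}{2k}.
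\end{equation}

\begin{lemma}\label{lin}
Theorem \ref{main} holds for linear sets.
\end{lemma}

\begin{proof}
Each positive value of $j$ is taken at most $2h$ times. If $h=1$ then $\si(A)=\ell+1$, and $\ell$ is at least the sum of the first $|A|$ terms of $1,1,2,2,\dots$, which is $F(|A|)-1$. Equality gives the two stated forms.

Let $h>1$. We claim that
\[(\ell-1)h\ge\frac{r(r+2h-2)}4+\max\Big\{0,\frac r2-h\Big\}.\]
For $r\ge2h$ this is \eqref{ceil} with $k=2h$. For $r\le2h$ it follows from $\ell\ge r$ and $(r-2)(2h-r)\ge0$. Adding $\beta\ge t(t+2)/4+1$, we obtain
\[\si(A)\ge\frac{|A|(|A|+2)}4+1+\frac{r(h-t-2)}2+\max\Big\{0,\frac r2-h\Big\}.\]
So $\si(A)\ge F(|A|)$, and equality forces $h=t+2$ and $r\le2h$. In that case $F(t)\le\beta\le t+1$, whence $t\le2$ and $|A|\le10$.
\end{proof}

\begin{lemma}\label{linanti}
Let $A$ be linear and antisymmetric, of size $s\ge4$. Then
\[(\ell-1)h+2\beta\ge(s^2+3)/2\qquad\text{and}\qquad\Lambda>T(s+1).\]
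Moreover $\Lambda\ge18$ if $s=4$, and $\Lambda+f(s)-1>F(2s+1)$ if $s\ge5$.
\end{lemma}

\begin{proof}
Now $2t+1\le h\le s$, and each positive value of $j$ is taken at most $h$ times. We claim that
\[2(\ell-1)h\ge s^2-(t+1)^2+\max\{0,\,r-2t-1\}.\]
For $r\ge2t+1$, \eqref{ceil} shows that the left side is at least $r^2+(r-2)(2t+1)$, which equals the right side. For $r\le2t+1$ it is at least $2(r-1)(2t+1)\ge(r-1)(r+2t+1)=s^2-(t+1)^2$.

Since $4\beta\ge(t+1)^2+3$, the first assertion follows, and so does
\[\Lambda\ge s^2+\tfrac94-\tfrac1{16}(s+1)^2 .\]
For $s\ge9$ this gives $\Lambda>T(s+1)$ and $\Lambda+f(s)-1-F(2s+1)\ge(3s^2-26s+3)/16>0$. For $s\le8$ we have $t\le3$, and $3\beta-(t+1)^2\ge2,2,3,5$ for $t=0,1,2,3$. So the claim gives $\Lambda\ge18$ for $s=4$ and $\Lambda\ge s^2+3$ for $5\le s\le8$, which suffices.
\end{proof}

\subsection*{Expansion}

\begin{lemma}\label{growth}
Let $A$ be an antisymmetric generating set of $G$ of size $s\ge5$. Suppose that $A$ is not linear, that $\si(A)\le T(s)$ and that $|G|\ge10s-27$. Put $X=A\cup(-A)\cup\{0\}$ and $w_j=(2s+2)j-1$. Then
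\begin{align}
|jX|&\ge\min\{w_j,\ |G|-s+1\}&&(j\ge1),\label{g1}\\
|(j+1)X|&\ge\min\{w_j+3s/2,\ |G|\}&&(j\ge2).\label{g2}
\end{align}
\end{lemma}

\begin{proof}
We have $|X|=2s+1=w_1$. Let $H$ be maximal among the proper subgroups with $|X+H|\le|X|+|H|$; the trivial subgroup is one of these. Put $h=|H|$, $A_0=A\cap H$ and $t=|A_0|$, and use bars for images in $G/H$. As $|X+H|\ge2h$, we have $h\le2s+1$ and $|X+H|\le4s+2<|G|$. By maximality and Kneser's theorem,
\begin{equation}\label{big}
|Y+X|\ge\min\{|G|,\ |Y|+2s+2\}
\end{equation}
whenever $Y\ne\emptyset$ and the stabiliser of $Y+X$ properly contains $H$.

Call the elements of $(X+H)\sm X$ \emph{holes}. There are at most $h$ holes, and $h-2t-1$ of them lie in $H$. By symmetry, a coset $Q\ne-Q$ has at most $t$ holes.

\medskip
\textbf{Step 1.} We show that $\bar X$ does not consist of distinct elements $0$ and $\pm j\bar e$ ($j\in J$), where either
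\begin{itemize}
\item $J=\{1,\dots,p\}$, or
\item $X+H=X$ and $J=\{2,4,\dots,2p\}\cup\{1,3,\dots,2q-1\}$, with $p\ge0$ and $q\ge1$.
\end{itemize}
Suppose that it does. Note that $1\in J$, that consecutive elements of $J$ differ by at most $2$, and that $h$ is odd in the second case. After sign changes, $A$ is the union of $A_0$ and the sets $A_j=X\cap(je+H)$, $j\in J$. These have sizes $a_j\ge h-t>h/2$.

Let $h=1$. If $2\in J$ then the subset sums of $J$ form an interval, so $A$ is linear. Otherwise $J=\{1,3,\dots,2s-1\}$, whose subset sums include $3,\dots,s^2-3$. As $\Sigma(A)\ne G$, this gives $\si(A)\ge s^2-5>T(s)$. Both conclusions contradict the hypotheses.

Let $h>1$, with $H$ not an elementary $2$-group. As $\si(A_0)\ge t+1$, Theorem \ref{ggh} shows that $\Sigma(A_0)+k\wedge A_j$ is a whole coset for $0<k<a_j$. So $A_0\cup A_1$ is linear. If $J$ has a second smallest element $j$, then $j\le a_1$. Every integer strictly between $0$ and $a_1+ja_j$ is then $k_1+jk_j$, with $0\le k_i\le a_i$ for both indices and $0<k_i<a_i$ for at least one. So $A_0\cup A_1\cup A_j$ is linear. Adjoining the other elements by (L1), in increasing order of $j$, we find that $A$ is linear, a contradiction.

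Let $H$ be a non-trivial elementary $2$-group. Then $t=0$, $J=\{1,\dots,p\}$, each $A_j$ is a whole coset, and so is $k\wedge A_j$ for odd $k<h$. Every integer strictly between $0$ and $3h$ is $k_1+2k_2$ with $0\le k_1,k_2\le h$ not both even. So if $p\ge2$ then $A$ is linear as before. If $p=1$ then $s=h$ is a power of $2$. The sets $k\wedge A$ have at least $s-1$ elements for $0<k<s$, and are whole cosets for $3\le k\le s-3$. Thus $|\bar G|\ge s-4$. Also $|\bar G|\ge7$ if $s=8$, since then $|G|\ge53$. Hence $\si(A)\ge(s-1)\min\{|\bar G|,s-1\}>T(s)$, a contradiction. This completes Step 1.

\medskip
If $|\bar X|\le3$ then either $\bar X=\{0,\pm\bar e\}$ has three elements or $|G|\le4s+2$, and both are impossible. So $|\bar X|\ge4$ and $3h\le2s+1$. In particular,
\begin{equation}\label{div}
\text{if $h>1$ and $h$ divides $2s+1$, then $s\ge7$ and $|G|>6s$.}
\end{equation}

\textbf{Step 2.} We prove the lemma under the assumption that
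\begin{equation}\label{vos}
|Y+X|\ge\min\{|G|-h,\ |Y|+2s+2\}
\end{equation}
for every union $Y$ of at least two $H$-cosets.

Let $Q,Q'$ be cosets meeting $X$. Then $Q+Q'\subset2X$ if their numbers of holes add up to less than $h$. This covers $Q=Q'\ne-Q$. If $Q=Q'=-Q$ then $Q+Q'=H$, which lies in $2X$ because some coset has at most $h/4$ holes. The only other possible failure is that there are exactly $h$ holes, and that $Q\ne Q'$ are precisely the cosets containing them. In that event one coset may be lost, but $|X+H|=|X|+h$, and \eqref{div} gives $|G|-2h\ge w_2$. So in all cases \eqref{vos}, applied to $X+H$, shows that $2X$ contains a union of cosets $Y_2$ with $|Y_2|\ge\min\{|G|-h,w_2\}$.

Put $Y_{j+1}=Y_j+X$. Then $Y_j\subset jX$ and $|Y_j|\ge\min\{|G|-h,w_j\}$, proving \eqref{g1}. Since $|X+H|-h\ge\frac34|X+H|>3s/2$, Kneser's theorem and \eqref{big} give $|Y_{j+1}|\ge\min\{|G|,|Y_j|+3s/2\}$. This proves \eqref{g2}.

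\medskip
\textbf{Step 3.} Suppose that \eqref{vos} fails. Then the number $\kappa$ of Theorem \ref{hsz} is defined for $\bar X$, and $h\kappa\le2s+1$. So $\kappa\le|\bar X|$, with equality only if $X+H=X$. When $X+H=X$ we have $|\bar G|-|\bar X|>6$: this is clear for $h=1$, and otherwise \eqref{div} gives $|\bar G|>\frac52|\bar X|$. By the maximality of $H$ no subgroup attains $\kappa$. Hence some pair $\{0,d\}\subset\bar G$ does. This means that $\bar X$ is a union of whole $\gen d$-cosets and at most two maximal progressions of difference $d$, and that there are two only if $X+H=X$.

Suppose there is no whole $\gen d$-coset. Negation fixes the progression containing $0$, which is therefore $\{-pd,\dots,pd\}$. If there is a second progression then it too is symmetric, and it has even length because $|\bar X|$ is odd. Its middle terms are then $\pm\bar e$ with $2\bar e=d$. Step 1 excludes both possibilities.

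So there is a whole coset, and the preimage $K$ of $\gen d$ is a proper subgroup strictly containing $H$. Put $k=|K|$. If $X+H$ met at most one $K$-coset without containing it, then $|X+K|\le|X+H|+k-h\le|X|+k$, contrary to maximality. So $X+H=X$, and $X$ consists of a non-empty union $P$ of $K$-cosets together with proper parts of two further cosets $Q,Q'$. Write $|X\sm P|=2u$, where $u$ need not be an integer, and put
\[\delta=k-2u=|X+K|-|X|-k\ge1 .\]
Note that $\delta+4u\le2s+1$. By \eqref{big},
\begin{equation}\label{jk}
|jX+K|\ge w_j+k+\delta\qquad\text{whenever } jX+K\ne G .
\end{equation}

Let $j\ge2$. A sum of $j$ cosets of $X+K$ lies in $2X+(j-2)X=jX$ if one summand lies in $P$. The same holds if two summands are opposite, since $K\subset P+P$. So the only cosets of $jX+K$ which can be \emph{incomplete}, that is, not contained in $jX$, are $\pm jQ$ when $Q'=-Q$, and $Q+Q'$ when $j=2$, $Q=-Q$ and $Q'=-Q'$. Each of them lacks at most $k-u=\delta+u$ elements, so at most $k+\delta$ are lacking in all. By \eqref{jk}, $|jX|\ge w_j$ unless $jX+K=G$.

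Suppose $jX+K=G\ne jX$, and let $R$ be incomplete. Then $R-P$ is disjoint from $(j-1)X+K$, so
\[|G|\ge w_{j-1}+k+\delta+|P|=w_j-1+2\delta .\]
If there are two incomplete cosets, take $R=jQ\ne-jQ$. Then $R-Q'$ is also disjoint from $(j-1)X+K$. The bound on $|G|$ improves by $k$, and $|jX|\ge w_j$ follows. If there is only one, then
\[|jX|\ge|G|-\delta-u\ge w_j-1+\delta-u .\]
This gives \eqref{g1} if $\delta>u$. It also does so if $\delta\le u$, for then $\delta+u\le\frac25(\delta+4u)<s$. In every case $|jX|\ge\min\{|G|,w_j-u\}$ for all $j\ge2$, and since $u\le s/2$ we obtain \eqref{g2}.
\end{proof}

\begin{lemma}\label{inc}
Let $A$ be as in Lemma \ref{growth}. Let $B\subset G$, $b=\min\{|B|,|G\sm B|\}$ and $\mu=\max_{x\in A}\la_B(x)$.
\begin{enumerate}
\item[(i)] If $b\ge s$ then $(s+1)b(b-s+1)\le\mu\big((b+\frac32)^2-2s-2\big)$.
\item[(ii)] If $b\ge T(s-1)$ then $\mu\ge s-1$.
\item[(iii)] If $|B|=T(s)$ and $|G|>(s+1)^2$ then $\mu\ge s$.
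\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{length} of $x$ is the least $j\ge0$ with $x\in jX$. Let $L(M)$ be the sum of the $M$ smallest lengths of elements of $G$. Subadditivity and \eqref{avg} give
\[b(M-b)\le\mu L(M).\]
For $M\le|G|-s+1$, \eqref{g1} gives $L(M)\le\sum_{i=3}^{M+1}\lceil i/(2s+2)\rceil$. Taking $M=2b-s+1$ and using \eqref{ceil} proves (i).

If $b\ge T(s-1)$ and $\mu\le s-2$, then (i) yields
\[b(3b-s^2-3s+7)+(s-2)(2s-\tfrac14)\le0 .\]
But $3b-s^2-3s+7\ge(s-4)(s-5)/2\ge0$. This proves (ii).

In (iii) we have $b=T(s)$. For even $s$ take $M=w_{s/2}=s^2+s-1$. Then $L(M)\le s(s+1)(s+2)/4-2$, so
\[b(M-b)-(s-1)L(M)\ge2s-4>0 .\]
For odd $s$ take $M=w_{(s-1)/2}+(3s+1)/2=s^2+(3s-3)/2$. By \eqref{g1} and \eqref{g2}, $L(M)\le s(s+1)(s+3)/4-2$, so
\[b(M-b)-(s-1)L(M)\ge(5s-9)/2>0 .\]
In both cases $\mu>s-1$.
\end{proof}

\subsection*{Antisymmetric sets}

An antisymmetric set $A$ is a \emph{dense cone} if, for some $z\in A$, the subgroup $H=\gen{A\sm\{z\}}$ does not contain $z$ and $\si(A\sm\{z\})>|H|/2$. In that case $\si(A)=2\si(A\sm\{z\})>|H|$. We call $A$ \emph{regular} if it is neither linear nor a dense cone, and
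\[|\gen A|-\si(A)\ge\min\{\si(A),\,T(|A|-1)\}.\]

\begin{lemma}\label{half}
Let $A$ be an antisymmetric generating set of $G$ of size $s\ge1$.
\begin{enumerate}
\item[(i)] If $A$ is regular and $s\ge4$, then $\si(A)\ge T(s)$. The inequality is strict if $|G|>(s+1)^2$.
\item[(ii)] If $A$ is regular, $s\ge5$ and $\si(A)=T(s)$, then $\si(A\sm\{x\})>T(s-1)$ for all $x\in A$.
\item[(iii)] If $\si(A)\le|G|/2$ then $\si(A)\ge(s^2+3)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$. Lemma \ref{small} gives (iii) for $s\le3$ and (i) for $s=4$. For $s\ge4$, (iii) follows from (i) for regular sets, and from $\si(A)\ge2F(s-1)$ for dense cones. For linear sets it follows from Lemma \ref{linanti}, since $\si(A)\le|G|/2$ forces $\ell<N$.

It remains to prove (i) and (ii) for a regular set with $s\ge5$ and $\si(A)\le T(s)$. Let $x\in A$ and $A'=A\sm\{x\}$. We claim that
\begin{equation}\label{sub}
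\si(A')\ge T(s-1),\quad\text{with strict inequality if } |G|>s^2 .
\end{equation}
If $\si(A')>|G|/2$ then $\si(A')>|G|-\si(A)\ge T(s-1)$. So let $\si(A')\le|G|/2$. By induction it suffices to show that $A'$ generates $G$ and is regular.

If $A'$ does not generate $G$, then (iii) applies to $A'$, because $A$ is not a dense cone. This gives $\si(A)=2\si(A')\ge(s-1)^2+3>T(s)$, which is false. So $A'$ generates $G$.

Suppose $A'$ is linear. We cannot have (L1), as $A$ is not linear, or (L2), as $\Lambda>T(s)$. In case (L3), $|G|-\si(A)\le2h-2$, where $h\le s-1$ and $4h\le|G|$. This is less than both $\si(A)$ and $T(s-1)$, contrary to regularity.

Suppose $A'$ is a dense cone, with element $z$ and subgroup $H$. Then $H$ has index at least $3$, since $|H|<\si(A')\le|G|/2$. Also $x\notin H$, since $A$ is not a dense cone. As $z$ generates $G/H$, the set $\Sigma(\{x,z\})$ meets at least three cosets. So $\si(A)\ge3f(s-2)$. This exceeds $T(s)$: directly for $s\le7$, and by at least $(s^2-8s+8)/4$ for $s\ge8$. This contradiction proves \eqref{sub}.

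Put $B=\Sigma(A)$. By \eqref{kn}, \eqref{sub} and regularity, $|B|>T(s-1)$ and $|G\sm B|\ge T(s-1)$. So $|G|\ge s^2-s+3\ge10s-27$, and Lemma \ref{inc}(ii) gives $\mu\ge s-1$. By \eqref{del}, $|B|\ge T(s-1)+s-1$, and therefore $|G|\ge s^2+1$. Hence \eqref{sub} is strict for every $x$, which is (ii). Applying \eqref{del} again gives $|B|=T(s)$ and $\mu=s-1$. Lemma \ref{inc}(iii) now shows that $|G|\le(s+1)^2$, proving (i).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pom}

Suppose that $S$ is a counterexample of size $n$, and let $G=\gen S$. Thus $\si(S)\le F(n)$, with strict inequality if $n\le10$. By Lemma \ref{lin}, $S$ is not linear.

Put $m=\lfloor n/2\rfloor$. A \emph{split} is a partition $(A_1,A_2)$ of $S$ into antisymmetric \emph{halves} of sizes $n-m$ and $m$. Splits exist because $S$ has no element of order two. Call $x\in S$ \emph{unpaired} if $-x\notin S$. In any split, the number of unpaired elements in $A_1$ exceeds that in $A_2$ by $n-2m$. Note that
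\[T(m)+T(n-m)-1=F(n).\]

Suppose $n\le8$. By \eqref{kn} some half $A$ has $\si(A)<T(|A|)$. So $n\ge7$ and $A$ is of type (a) in Lemma \ref{small}. It is linear, with $h=\ell=3$ and $\beta=2$. As $S$ is not linear, some $z\in S\sm A$ lies outside $\gen A$ or has $\|z\|\ge3$. In either case $\si(A\cup\{z\})\ge16$, and then $\si(S)\ge15+f(n-5)>F(n)$. Hence $n\ge9$.

Every proper subgroup omits at least three elements of $S$, for otherwise $\si(S)\ge2F(n-2)>F(n)$. We need a stronger restriction on the halves.

\begin{lemma}\label{index}
A subgroup $H$ containing at least $m-1$ elements of a half $A$ has index at most $2$.
\end{lemma}

\begin{proof}
Suppose the index is at least $3$. Let $A'=A\cap H$; we may assume that $H=\gen{A'}$. Put $t=|A'|\ge3$ and $u=n-t-2$, so that $m-2\le u\le t+1$. We show that $\si(S)$ is at least one of the numbers
\begin{align*}
E_1&=4f(t)+F(u-1)-1,&E_2&=6f(t),\\
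E_3&=3f(t-1)+2f(u)-1,&E_4&=3f(t)+(u^2+1)/2 .
\end{align*}

Let the index be at least $4$. If two elements of $S\sm H$ are neither equal nor opposite modulo $H$, their subset sums meet four cosets. Otherwise all these elements are, up to sign, the same generator of $G/H$, and the subset sums of any three meet four cosets. So \eqref{kn} gives $\si(S)\ge E_1$.

Let the index be $3$. Choose a two-element set $Z$ with $A\sm H\subset Z\subset S\sm H$. Then $\Sigma(Z)$ meets all three cosets, so $\si(A'\cup Z)\ge3\si(A')$. The set $A''=S\sm(A'\cup Z)$ has size $u$ and lies in the other half. There are three possibilities.
\begin{itemize}
\item If $\si(A'')>|G|/2$, then \eqref{kn} gives $\si(A'')>\si(A'\cup Z)$, and so $\si(S)\ge E_2$.
\item If $\gen{A''}\ne G$, then this subgroup omits some $y\in A'$. Moving $y$ to $A''$ doubles $\si(A'')$, and so $\si(S)\ge E_3$.
\item Otherwise Lemma \ref{half}(iii) applies to $A''$, and $\si(S)\ge3\si(A')+(u^2+1)/2\ge E_4$.
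\end{itemize}

If $u=2$ then $n=9$ and $t=5$, and $\si(S)\ge3f(5)>F(9)$. So let $u\ge3$. We compare the $E_i$ with $F(n)=F(t+u+2)$. For $u=t+1$ and $t\le8$ the values are as follows.
\[\begin{array}{c|cccccc}
t&3&4&5&6&7&8\\\hline
F(2t+3)&26&37&50&65&82&101\\
E_1&32&38&53&68&84&104\\
E_2&42&48&66&84&102&126\\
E_3&27&42&51&66&83&102\\
E_4&29.5&37&51.5&67&83.5&104
\end{array}\]
For $u=t+1$ and $t\ge9$, the bound $F(k)\ge k(k+2)/4+1$ gives $E_i-F(2t+3)\ge(t^2-8t-1)/4>0$ for each $i$. For $4\le u\le t+1$, replacing $u$ by $u-1$ lowers $F(t+u+2)$ by at least $u+1$. It lowers each $E_i$ by at most $u+1$, and $E_4$ by strictly less.

Hence $E_i>F(n)$, except for $E_4$ with $(t,u)=(4,5)$. In that case $14\le\si(A'')\le|G|/2$, so $|H|>9$. Lemma \ref{small} gives $\si(A')\ge10$, and $\si(S)\ge43>F(11)$. Every case is contradictory.
\end{proof}

Call a split \emph{generating} if each half generates $G$.

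\begin{lemma}\label{gensplit}
There is a generating split.
\end{lemma}

\begin{proof}
Take a split with halves $A$ and $C$, and suppose $H=\gen A\ne G$. By Lemma \ref{index}, $H$ has index $2$ and is generated by $A\sm\{y\}$ for every $y\in A$. The set $C\sm H$ has at least three elements, all unpaired. Let $z$ be one of them, and put $K=\gen{C\sm\{z\}}$. Then $K\ne H$, and $K$ has index at most $2$.

If $K=G$, let $y$ be any unpaired element of $A$; there are at least two. Otherwise choose $y\in A\sm K$. This element is unpaired, as $-y$ is neither in $K$ nor equal to $z$. Exchanging $y$ and $z$ gives a generating split.
\end{proof}

\begin{lemma}\label{nolin}
Let $S$ be partitioned into antisymmetric sets $A$ and $C$, both generating $G$, with $|A|\ge m$ and $|C|\ge4$. Then $A$ is not linear.
\end{lemma}

\begin{proof}
Suppose that it is. If $N<2\ell$ then $S$ is linear by (L1). If $N=2\ell$ then the generating set $C$ contains some $z$ with $0<\|z\|<\ell$. Adjoining this element first, we again find that $S$ is linear. So $N>2\ell$, and (L2) holds for some $z\in C$. Hence
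\[\si(S)\ge\Lambda+\si(C\sm\{z\})-1 .\]
Put $s=|A|$ and $k=|C|-1$, so that $3\le k\le s$. If $s\ge5$ then $\Lambda+f(k)-1>F(s+k+1)=F(n)$. Indeed this holds for $k=s$ by Lemma \ref{linanti}, and replacing $k$ by $k-1$ lowers the right side by at least $k+1$ and the left side by less.

If $s=4$ then $n=9$ and $|G|>\Lambda\ge18$. By Lemma \ref{index}, $C\sm\{z\}$ generates a subgroup of order greater than $9$, so it has at least $10$ subset sums. Thus $\si(S)\ge27>F(9)$.
\end{proof}

If a half of a generating split is a dense cone, then its subgroup has index $2$ by Lemma \ref{index}, so it has more than $|G|/2$ subset sums. By Lemma \ref{nolin}, every half $A$ of a generating split with $\si(A)\le|G|/2$ is therefore regular. By \eqref{kn}, this applies to a half with the smaller number of subset sums.

\medskip
\textbf{The case $n=2m+1$.} Let $(A_1,A_2)$ be any generating split. If $\si(A_1)\le\si(A_2)$, then Lemma \ref{half} gives $\si(S)\ge2T(m+1)-1>F(n)$. So $\si(A_2)<\si(A_1)$, the set $A_2$ is regular, and
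\[|G|-\si(A_1)\ge\si(A_2)\ge T(m).\]
Suppose $A_1$ is not a dense cone. Then it is regular, so $\si(A_1)\ge T(m+1)$ and $|G|\ge T(m)+T(m+1)>(m+1)^2$. Lemma \ref{half}(i) now gives $\si(A_2)>T(m)$, whence $\si(S)>F(n)$.

Thus in every generating split the half of size $m+1$ is a dense cone. Let $A_1\sm\{z\}$ generate the subgroup $H$ of index $2$. At least two elements of $A_2$ lie outside $H$, and only $-z$ among them can be paired. So $A_2$ has an unpaired element, and $A_1$ has an unpaired element $y\ne z$. By Lemma \ref{index}, $A_1\sm\{y,z\}$ still generates $H$. So $(A_2\cup\{y\},A_1\sm\{y\})$ is a generating split, and $A_2\cup\{y\}$ is a dense cone.

As $A_2$ generates $G$, it follows that for some $z'\in A_2$ the set $A_2\sm\{z'\}$ generates a proper subgroup, necessarily of index $2$. Since $2\si(A_2\sm\{z'\})=\si(A_2)\le|G|/2$, Lemma \ref{half}(iii) applies to this set. Together with Lemma \ref{small} it gives
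\[\si(S)\ge2\si(A_2)\ge\max\{28,\ 2(m-1)^2+6\}>(m+1)^2+1=F(n),\]
a contradiction.

\medskip
\textbf{The case $n=2m$.} Take a generating split. The half with fewer subset sums has at least $T(m)$ of them, so $\si(S)\ge2T(m)-1=F(n)$. As $S$ is a counterexample, equality holds and $m\ge6$. Both halves then have exactly $T(m)$ subset sums and are regular, and $|G|\ge m^2+m+2$. Put $B=\Sigma(A_1)$. By Lemma \ref{half}(ii) and \eqref{del},
\[\la_B(x)\le m-1\qquad\text{for all } x\in A_1 .\]

Suppose $A_2$ has an unpaired element $y$. By Lemma \ref{half}(ii), $\si(A_2\sm\{y\})>T(m-1)>\si(A_2)/2$. So $A_2\sm\{y\}$ generates $G$, and by Lemma \ref{nolin} the set $A=A_1\cup\{y\}$ is not linear. By \eqref{kn},
\[|B|+\la_B(y)=\si(A)\le2T(m)-\si(A_2\sm\{y\})\le T(m)+m-1 .\]
Thus $\la_B\le m-1$ on all of $A$. But $A$ satisfies the hypotheses of Lemma \ref{growth} with $s=m+1\ge7$, and $b=T(s-1)$. This contradicts Lemma \ref{inc}(ii).

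So $A_2=-A_1$ and $\Sigma(S)=B-B$. Apply Lemma \ref{growth} to $A_1$, with $j=\lfloor m/2\rfloor$. Every $x\in(j+1)X$ has $\la_B(x)\le(j+1)(m-1)<|B|$, so $(j+1)X\subset B-B\ne G$. By \eqref{g2}, and since $m\ge7$ when $m$ is odd,
\[\si(S)\ge(2m+2)\lfloor m/2\rfloor-1+3m/2>m^2+m+1=F(n).\]
This contradiction completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{anti}}\label{poa}

The lemmas of Section \ref{prel} now hold for sets of every size. Call an antisymmetric set $A$ of size $k$ \emph{poor} if $k\ge40$ and $\si(A)<k^2/2-k$.

Let $A$ be poor and $G=\gen A$. By Lemma \ref{linanti} a linear set has at least $(k^2+3)/2-\beta$ subset sums, where $\beta\le k$, so $A$ is not linear. Each $A\sm\{x\}$ generates $G$, for otherwise $\si(A)\ge2F(k-1)$. Also $\si(A)>|G|/2$ by Lemma \ref{half}(iii), and $|G|>F(k)\ge10k-27$. So Lemma \ref{inc} applies to $B=\Sigma(A)$, with $b=|G|-\si(A)\ge1$. If $b\le3k/2$, then \eqref{avg} with $D=X$ gives $\mu\ge b/4$. If $b>3k/2$, then Lemma \ref{inc}(i) gives
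\[\mu\ge k\Big(1-\frac{k+2}b\Big)\ge\frac k4 .\]

Start with an antisymmetric set of size $s$. While the current set is poor, delete an element attaining $\mu$. The group generated does not change, so by \eqref{del} each deletion lowers $\si$ and raises $b$ by at least $\mu$. There are $O(\log s)$ deletions with $b\le3k/2$, as each multiplies $b$ by at least $5/4$. At the $i$th deletion after these we have $b\ge ik/4$, and so $\mu\ge k-O(s/i)$. The process ends at a set of some size $k_0$ with at least $k_0^2/2-O(s)$ subset sums. The original set therefore has at least
\[\frac{k_0^2}2+\sum_{k=k_0+1}^sk-O(s\log s)\ \ge\ \frac{s^2}2-O(s\log s)\]
subset sums.\qed

\end{document}
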